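\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Bl}{\mathbf{l}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
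\newcommand{\eps}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Rf}{\operatorname{Ref}}
\newcommand{\sca}[1]{\left\langle#1\right\rangle}
\newcommand{\nor}[1]{\left\Vert#1\right\Vert}
\newcommand{\scp}[2]{#1\,\overline{\times}_{\alpha}\,#2}
\newcommand{\wten}{\,\overline{\otimes}\,}

\begin{document}

\title[Hyper-reflexivity of w*-Semicrossed Products]{Hyper-reflexivity of w*-Semicrossed Products with Arbitrary Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the w*-semicrossed product of a unitarily implemented action of $\bZ_+^d$, $d\geq 2$, is hereditarily hyper-reflexive with distance constant at most $3$, whether or not the coefficient algebra is reflexive. Thus the capacity condition in a theorem of Bickerton and Kakariadis matters only for a single unitary. The constant $3$ is optimal, and for uniformly bounded actions we replace their bound $3K^4$ by the optimal bound $1+2K^2$. For a single unitary we weaken the hypothesis needed for reflexivity, give an exact criterion in finite dimensions, and construct a hyper-reflexive algebra whose w*-semicrossed product is not hyper-reflexive.
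\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

An operator algebra is \emph{reflexive} when it can be recovered from its invariant subspaces. It is \emph{hyper-reflexive} when these subspaces also compute the distance to the algebra up to a constant, as they do for nest algebras by Arveson's formula \cite{Arv75}. The analytic Toeplitz algebra of the disc is reflexive by Sarason \cite{Sar66} and hyper-reflexive by Davidson \cite{Dav87}. Davidson--Pitts \cite{DP99} proved hyper-reflexivity of its free analogues. Bercovici \cite{Ber98} then obtained the constant $3$ whenever the commutant contains two isometries with orthogonal ranges.

When no such isometries are available, results on algebras with coefficients usually require the coefficients to have the property in question. Ptak \cite{Pta86} showed that $\A\wten H^\infty$ is reflexive if $\A$ is, and Kakariadis \cite{Kak09} extended this to w*-semicrossed products by a unitarily implemented endomorphism. Rosenoer \cite{Ros93} studied hyper-reflexivity of $\A\wten H^\infty$ for hyper-reflexive von Neumann algebras $\A$, and Helmer \cite{Hel14} studied reflexivity of Hardy algebras of W*-correspondences. Sometimes the requirement is unavoidable: on separable spaces, the tensor product of $\A$ with a maximal abelian selfadjoint algebra is hyper-reflexive exactly when $\A$ is; see Eleftherakis \cite{Ele26}.

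The closest work to ours is that of Bickerton--Kakariadis \cite{BK17}. They consider actions of $\bF_+^d$ and $\bZ_+^d$ on a unital w*-closed algebra $\A$, where the $i$-th generator is implemented by a Cuntz family of size $n_i$. The \emph{capacity} is $\sum_i n_i$ in the first case and $\prod_i n_i$ in the second. Their main theorem gives hereditary hyper-reflexivity when the capacity exceeds $1$. In capacity $1$ it gives reflexivity, provided that $\A$ is reflexive. Every unitarily implemented action of $\bZ_+^d$ falls under this weaker alternative.

We show that the stronger conclusion holds for all $d\geq2$, with no assumption on $\A$.

\begin{theorem}[Corollary \ref{C:main}, Theorem \ref{T:sharp}]\label{T:A}
Let $\bF_+^d$ or $\bZ_+^d$ act on a unital w*-closed algebra $\A$, with every generator implemented by a Cuntz family. Unless $d$ and the capacity both equal $1$, the w*-semicrossed product has property $\mathbb{A}_1(1)$, and all its w*-closed subspaces are hyper-reflexive with distance constant at most $3$. For each $d\geq2$ and either semigroup, the constant $3$ is attained by a unitarily implemented system.
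\end{theorem}

The new assertions are the case of $\bZ_+^d$ in capacity $1$, and optimality. The implementing unitaries need not commute, even up to scalars. For the trivial action the theorem says that $\cV\wten H^\infty(\bD^2)$ is hyper-reflexive for \emph{every} w*-closed space of operators $\cV$. The upper bound holds for all cancellative monoids with two independent nonnegative gradings (Theorem \ref{T:monoid}). These include the Heisenberg semigroup of \cite{AKT12}, whose dynamical systems were left for future work in \cite{BK17}.

Actions implemented by invertible rows with a uniform bound $K$ are treated in \cite[Theorems 5.2 and 5.11]{BK17}, where the constant $3K^4$ is obtained in capacity at least $2$. We determine the best constant.

\begin{theorem}[Theorems \ref{T:free}, \ref{T:com} and \ref{T:sharp}]\label{T:B}
For uniformly bounded spatial actions of capacity at least $2$, the constant $3K^4$ can be replaced by $1+2K^2$. The same bound holds for actions of $\bZ_+^d$, $d\geq2$, implemented by invertible operators that generate a group bounded by $K$. For every $K\geq1$ and $d\geq2$, the value $1+2K^2$ is attained by such systems over both $\bF_+^d$ and $\bZ_+^d$.
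\end{theorem}

The case excluded from Theorem \ref{T:A} behaves differently. The weaker alternative of \cite{BK17} can be improved there too, but it has no hyper-reflexive analogue.

\begin{theorem}[Theorems \ref{T:bicom}, \ref{T:fd} and \ref{T:counter}]\label{T:C}
Consider endomorphisms $\al$ of unital w*-closed algebras $\A\subseteq\B(\cH)$ that are implemented by a unitary.

\textup{(i)} If $\A=\A''\cap\Rf(\A)$ then $\scp{\A}{\bZ_+}$ is reflexive. In particular it suffices that $\A$ has the bicommutant property.

\textup{(ii)} If $\dim\cH<\infty$ then $\scp{\A}{\bZ_+}$ is reflexive if and only if it is hyper-reflexive, if and only if every eigenspace of $\al$ is boundedly reflexive.

\textup{(iii)} There is such a system for which $\A$ is hereditarily hyper-reflexive and $\scp{\A}{\bZ_+}$ is not hyper-reflexive.
\end{theorem}

The proofs in \cite{BK17} embed the semicrossed product in the tensor product of $\B(\cH)$ with a free semigroup algebra. We instead verify the factorization property that underlies \cite{Ber98}. In $\bZ_+^2$ we spread a vector evenly over $n$ widely spaced points of an antichain. Lower triangularity shows that the pieces do not interact, so vector functionals are reproduced exactly. If the points form an arithmetic progression and the intertwiners are chosen coherently, then the interaction with any fixed vector is governed by a Dirichlet kernel and is $O(n^{-1/2}\log n)$. The scalar model is the family $(n+1)^{-1/2}\sum_k z_1^kz_2^{n-k}$, which spans the classical copy of the Bergman space in $H^2(\bD^2)$.

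Two questions remain. We have no intrinsic criterion as in Theorem \ref{T:C}(ii) when $\cH$ is infinite dimensional. Also, for actions of $\bZ_+^d$ by invertible operators whose powers are only separately bounded, we prove hyper-reflexivity for every wot-closed $\A$ (Proposition \ref{P:sep}), but we do not know if it is hereditary.

Sections \ref{S:pre} and \ref{S:dyn} contain the factorization theorem and the definitions. Theorems \ref{T:A} and \ref{T:B} are proved in Section \ref{S:hyp}, and Theorem \ref{T:C} in Section \ref{S:one}.

\section{Preliminaries}\label{S:pre}

Integrals over $\bT$ are taken with respect to normalized Lebesgue measure. We write $\fsl_n$ for the $n\times n$ matrices of trace zero.

\subsection{Reflexivity and hyper-reflexivity}

Let $\cS\subseteq\B(\cK)$ be a w*-closed subspace. For $x,y\in\cK$ we write $[x,y]$ for the functional $F\mapsto\sca{Fx,y}$ in the predual $\cS_*$. Put
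\[
\beta(T,\cS)=\sup\{|\sca{Tx,y}| : \nor{x},\nor{y}\leq1,\ [x,y]=0\}=\sup_{\nor{x}\leq1}\dist(Tx,\cS x).
\]
For a unital algebra this is the supremum of $\nor{(I-Q)TQ}$ over the invariant projections $Q$. The \emph{reflexive cover} $\Rf(\cS)$ is the kernel of this seminorm, and $\cS$ is reflexive if $\Rf(\cS)=\cS$. The \emph{distance constant} $\kappa(\cS)$ is the least $C\leq\infty$ such that $\dist(T,\cS)\leq C\beta(T,\cS)$ for all $T$. The space is hyper-reflexive if $\kappa(\cS)<\infty$. It has \emph{property $\mathbb{A}_1(r)$} if for all $\psi\in\cS_*$ and $\eps>0$ we can write $\psi=[x,y]$ with $\nor{x}\nor{y}\leq(r+\eps)\nor{\psi}$.

\subsection{Factorization of functionals}

We use the following form of property $X_{0,1/K^2}$ from the theory of dual algebras \cite{BFP85, Ber98}.

\begin{definition}\label{D:remote}
Let $K\geq1$ and suppose that $I\in\cS$. We say that $\cS$ has \emph{$K$-remote copies} if for all $x,y\in\cK$, finite $\Phi\subseteq\cK$ and $\eps>0$ there are $x',y'\in\cK$ with $\nor{x'}\leq K\nor{x}$, $\nor{y'}\leq K\nor{y}$ and
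\[
\nor{[x',y']-[x,y]}<\eps,\qquad \nor{[x',w]}+\nor{[w,y']}<\eps\quad(w\in\Phi).
\]
\end{definition}

Because of the bounds on $x'$ and $y'$, it suffices to check this for $x$, $y$ and $\Phi$ in a dense subspace. The next theorem is Bercovici's. We include a proof of the form that we need.

\begin{theorem}\label{T:Ber} \cite{Ber98}
If $\cS$ has $K$-remote copies then it has property $\mathbb{A}_1(K^2)$, and $\kappa(\cS_0)\leq1+2K^2$ for every w*-closed subspace $\cS_0\subseteq\cS$.
\end{theorem}

\begin{proof}
Given pairs $(x_i,y_i)$ for $1\leq i\leq n$ and a finite set $\Phi$, apply the definition $n$ times, each time adding to $\Phi$ the vectors already chosen. We obtain $x_i',y_i'$ with $\nor{x_i'}\leq K\nor{x_i}$ and $\nor{y_i'}\leq K\nor{y_i}$ such that
\begin{equation}\label{eq:errors}
\begin{gathered}
{[x_i',y_j']}-\delta_{ij}[x_i,y_i],\qquad [x_i',w],\quad [w,y_i']\quad(w\in\Phi),\\
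\sca{x_i',x_j'},\quad\sca{y_i',y_j'}\quad(i\neq j)
\end{gathered}
\end{equation}
are all as small as we please. Inner products are controlled because $I\in\cS$.

We claim that for $x,y\in\cK$, $\psi\in\cS_*$ and $c>\nor{\psi}^{1/2}$ there are $\tilde x,\tilde y$ with
\begin{equation}\label{eq:open}
[\tilde x,\tilde y]=[x,y]+\psi,\qquad\nor{\tilde x-x}\leq Kc,\qquad\nor{\tilde y-y}\leq Kc.
\end{equation}
Write $\psi=\sum_i[x_i,y_i]$ with $\sum_i\nor{x_i}^2=\sum_i\nor{y_i}^2<c^2$, and take $\Phi=\{x,y\}$. For large $n$ the vectors $x+\sum_{i\leq n}x_i'$ and $y+\sum_{i\leq n}y_i'$ satisfy the two inequalities, and they satisfy the equality up to an arbitrarily small error. Now write $c=\sum_kc_k$ with all $c_k>0$ and $c_1>\nor{\psi}^{1/2}$. Apply the approximate statement repeatedly, using $c_k$ at step $k$ to correct the previous error and leaving an error of norm less than $c_{k+1}^2$. The vectors converge to a solution of \eqref{eq:open}. The case $x=y=0$ gives property $\mathbb{A}_1(K^2)$.

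Fix $T$ and put $\beta=\beta(T,\cS_0)$. A w*-continuous functional on $\cS_0$ has a w*-continuous extension to $\cS$ of almost the same norm. So by \eqref{eq:open} a pair that almost annihilates $\cS_0$ is close to one that annihilates it. Hence, for $x,y$ in a bounded set,
\begin{equation}\label{eq:almost}
|\sca{Tx,y}|\leq\beta\nor{x}\nor{y}+o(1)\quad\text{as }\nor{[x,y]|_{\cS_0}}\to0.
\end{equation}

Let $\phi$ be a w*-continuous functional of norm one on $\B(\cK)$ that annihilates $\cS_0$. Write $\phi=\sum_i\sca{\,\cdot\,x_i,y_i}$ with $\nor{x_i}=\nor{y_i}$ and $\sum_i\nor{x_i}^2=1$. For each $n$ choose $x_i',y_i'$ as above, with $\Phi=\{x_i,y_i:i\leq n\}$. The functionals $[x_i\pm x_i',y_i\mp y_i']$ are small. We apply \eqref{eq:almost} to both and average. If the errors \eqref{eq:errors} are small enough in terms of $n$, this gives
\[
|\sca{Tx_i,y_i}-\sca{Tx_i',y_i'}|\leq(1+K^2)\beta\nor{x_i}^2+n^{-2}\qquad(i\leq n).
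\]
For any signs $\sigma_i=\pm1$, the functional $[\sum_i\sigma_ix_i',\sum_i\sigma_iy_i']$ is close to $\sum_{i\leq n}[x_i,y_i]$, whose restriction to $\cS_0$ tends to zero in norm. Both vectors have norm at most $K+o(1)$. Applying \eqref{eq:almost} and averaging over the signs gives
\[
\Big|\sum_{i\leq n}\sca{Tx_i',y_i'}\Big|\leq K^2\beta+o(1)\qquad(n\to\infty).
\]
Thus $|\phi(T)|\leq(1+2K^2)\beta$. The supremum of $|\phi(T)|$ over all such $\phi$ is $\dist(T,\cS_0)$.
\end{proof}

\section{Dynamical systems}\label{S:dyn}

\subsection{The w*-semicrossed product}

Let $\A\subseteq\B(\cH)$ be a unital w*-closed algebra and let $P$ be a cancellative monoid with identity $e$. An \emph{action} of $P$ is a uniformly bounded family of unital w*-continuous endomorphisms $\al_p$ of $\A$ with $\al_e=\mathrm{id}$ and $\al_{pq}=\al_q\al_p$. Define isometries on $\ell^2(P)$ by $\Bl_pe_q=e_{pq}$ and $\Br_pe_q=e_{qp}$. On $\cK=\cH\otimes\ell^2(P)$ let
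\[
L_p=I\otimes\Bl_p,\qquad\pi(a)(\xi\otimes e_q)=\al_q(a)\xi\otimes e_q.
\]

\begin{definition}
The \emph{w*-semicrossed product} $\scp{\A}{P}$ is the w*-closed linear span of the operators $L_p\pi(a)$ for $p\in P$ and $a\in\A$.
\end{definition}

It is an algebra because $\pi(a)L_p=L_p\pi(\al_p(a))$. From now on we denote it by $\cS$. For $P=\bZ_+^d$ it is the algebra of \cite{BK17}. For $P=\bF_+^d$ it is their left version $\scp{\A}{\mathcal{L}_d}$. Reversal of words gives a unitary equivalence with their right version $\scp{\A}{\mathcal{R}_d}$, so our results cover both.

The \emph{support} of $x=\sum_q\xi_q\otimes e_q$ is $\{q:\xi_q\neq0\}$. By checking on generators we see that
\begin{equation}\label{eq:supp}
\text{if $x$ is supported on $E$ and $F\in\cS$, then $Fx$ is supported on $PE$.}
\end{equation}
For $P=\bZ_+^d$ we also use \cite[Proposition 3.15]{BK17}: a bounded operator $F$ belongs to $\cS$ if and only if its matrix entries satisfy
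\begin{equation}\label{eq:entries}
F_{p,0}\in\A,\qquad F_{p+q,q}=\al_q(F_{p,0}),\qquad F_{q',q}=0\ \text{ for }q'\notin q+\bZ_+^d.
\end{equation}

\subsection{Spatial actions}

We call $u\in\B(\cH)$ an \emph{intertwiner for $p$} if $\al_p(a)u=ua$ for all $a\in\A$. Then $\al_{qp}(a)u=u\al_q(a)$ for all $q$, and therefore
\begin{equation}\label{eq:comm}
u\otimes\Br_p\in\cS'.
\end{equation}

A generator $\al_i$ is \emph{implemented by an invertible row} $[u_{i,j}]_j$ of size $n_i$, with inverse column $[v_{i,j}]_j$, if
\[
\al_i(a)=\sum_ju_{i,j}av_{i,j},\qquad v_{i,j}u_{i,k}=\delta_{jk}I,\qquad\sum_ju_{i,j}v_{i,j}=I.
\]
Each $u_{i,j}$ is then an intertwiner for that generator. A \emph{Cuntz family} is the case $v_{i,j}=u_{i,j}^*$; one of size $1$ is a unitary. A family of rows is \emph{uniformly bounded by $K$} \cite[Definition 2.2]{BK17} if, for every word $i_1\cdots i_m$, the row of all products $u_{i_1,j_1}\cdots u_{i_m,j_m}$ and its inverse have norm at most $K$. We use only the consequence that each single product of the $u_{i,j}$, or of the $v_{i,j}$, has norm at most $K$.

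\section{Hyper-reflexivity}\label{S:hyp}

The following lemma produces remote copies in both the free and the commutative case.

\begin{lemma}\label{L:config}
Suppose that for every finite $E\subseteq P$ and $n\geq1$ there are operators $V_k,V_k',U_k$ \textup{(}$1\leq k\leq n$\textup{)} and $Z_m$ \textup{(}$2\leq m\leq2n$\textup{)} on $\cK$, of norm at most $K$, such that for all $F\in\cS$ and all $x,y$ supported on $E$:
\begin{enumerate}
\item[(a)] $\sca{FV_kx,(V_l')^*y}=\delta_{kl}\sca{Fx,y}$ and $\sca{FV_kx,y}=0$;
\item[(b)] $Z_{j+k}FU_j=V_k'F$;
\item[(c)] each of the families $(V_kx)_k$, $((V_k')^*x)_k$, $(U_kx)_k$ and $(Z_m^*x)_m$ is orthogonal.
\end{enumerate}
Then $\cS$ has $K$-remote copies.
\end{lemma}

\begin{proof}
We may assume that $x$, $y$ and the vectors $w\in\Phi$ are supported on a finite set $E$. Put
\[
x'=n^{-1/2}\sum_{k=1}^nV_kx,\qquad y'=n^{-1/2}\sum_{k=1}^n(V_k')^*y.
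\]
By (c) we have $\nor{x'}\leq K\nor{x}$ and $\nor{y'}\leq K\nor{y}$. By (a) we have $[x',y']=[x,y]$ and $[x',w]=0$. To estimate $[w,y']$ let $D_n(\zeta)=\sum_{k=1}^n\zeta^k$. For $F\in\cS$, condition (b) gives
\begin{align*}
n^{3/2}\sca{Fw,y'}&=\sum_{j,k=1}^n\sca{FU_jw,Z_{j+k}^*y}\\
&=\int_\bT D_n(\zeta)\Big\langle F\sum_{j=1}^n\zeta^jU_jw,\sum_{m=2}^{2n}\zeta^mZ_m^*y\Big\rangle\,d\zeta.
\end{align*}
By (c) the two sums in the integrand have norms at most $K\sqrt n\nor{w}$ and $K\sqrt{2n}\nor{y}$. Hence
\[
\nor{[w,y']}\leq\sqrt2\,K^2n^{-1/2}\nor{D_n}_{L^1}\nor{w}\nor{y}.
\]
This tends to zero, since $\nor{D_n}_{L^1}=O(\log n)$.
\end{proof}

By a \emph{grading} of $P$ we mean a homomorphism $\ell\colon P\to([0,\infty),+)$.

\subsection{Semicrossed products over $\bF_+^d$}

We begin with a non-isometric variant of Bercovici's theorem on two isometries.

\begin{proposition}\label{P:orth}
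Let $\ell$ be a grading and let $s,t\in P$ with $\ell(s)>0$. Let $u_1,u_2$ be intertwiners for $s,t$ respectively, and let $v_1,v_2\in\B(\cH)$. Suppose that the operators
\[
W_1=u_1\otimes\Br_s,\quad W_2=u_2\otimes\Br_t,\quad W_1'=v_1\otimes\Br_s^*,\quad W_2'=v_2\otimes\Br_t^*
\]
satisfy $W_i'W_j=\delta_{ij}I$, and that $u_1^m$, $u_1^mu_2$ and $v_2v_1^m$ have norm at most $K$ for all $m\geq1$. Then $\cS$ has $K$-remote copies.
\end{proposition}

\begin{proof}
Given $E$, choose $N$ with $N\ell(s)>\max_E\ell$, and set
\[
V_k=W_1^{Nk}W_2,\qquad V_k'=Z_k=W_2'(W_1')^{Nk},\qquad U_k=W_1^{Nk}.
\]
Then $V_l'V_k=\delta_{kl}I$ and $Z_{j+k}U_j=V_k'$. By \eqref{eq:comm} the $V_k$ and $U_k$ commute with $\cS$. This gives the first half of (a), and (b). The vectors in (c) are supported on $Ets^{Nk}$ or on $Es^{Nk}$. In either case $\ell$ takes disjoint sets of values for different $k$, which gives (c). Finally $\ell>\max_E\ell$ on $PEts^{Nk}$, so the second half of (a) follows from \eqref{eq:supp}.
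\end{proof}

\begin{theorem}\label{T:free}
Let an action of $\bF_+^d$ be implemented by invertible rows that are uniformly bounded by $K$, with $\sum_in_i\geq2$. Then $\scp{\A}{\bF_+^d}$ has property $\mathbb{A}_1(K^2)$, and its w*-closed subspaces have distance constant at most $1+2K^2$.
\end{theorem}

\begin{proof}
Let $\ell$ be the word length. If $d\geq2$, let $s,t$ be the first two generators and take $u_i=u_{i,1}$ and $v_i=v_{i,1}$; note that $\Br_s^*\Br_t=0$. If $d=1$, let $s=t$ be the generator and take $u_j=u_{1,j}$ and $v_j=v_{1,j}$. In both cases Proposition \ref{P:orth} and Theorem \ref{T:Ber} apply.
\end{proof}

\subsection{Semicrossed products over $\bZ_+^d$}

Here the ranges of the $\Br_p$ always meet. More generally, suppose that $Ps\cap Pt\neq\emptyset$ for all $s,t\in P$. By Ore's theorem \cite[Section 1.10]{CP61}, $P$ embeds in a group $G=P^{-1}P$. For every finite subset $D\subseteq G$ there is then a $q\in P$ with $qD\subseteq P$, and every grading extends to a homomorphism $G\to\bR$.

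\begin{proposition}\label{P:ore}
Suppose that $Ps\cap Pt\neq\emptyset$ for all $s,t\in P$, and that $P$ has linearly independent gradings $\ell_1,\ell_2$. Let $\Gamma$ be a group of invertible operators on $\cH$, all of norm at most $K$. If for every $p\in P$ there is a $u_p\in\Gamma$ with $\al_p(a)=u_pau_p^{-1}$ for $a\in\A$, then $\cS$ has $K$-remote copies.
\end{proposition}

\begin{proof}
Fix $E$ and $n$, and let $R$ bound $\ell_1$ and $\ell_2$ on $E$. The group $(\ell_1,\ell_2)(G)$ spans $\bR^2$, so it contains a lattice. Hence there is a $g=s^{-1}t$, with $s,t\in P$, such that
\begin{equation}\label{eq:g}
\ell_1(g)>R\quad\text{and}\quad\ell_2(g)<-R.
\end{equation}

No relations among the $u_p$ are assumed, so we first build a coherent family of implementing operators. Put $X=u_tu_s^{-1}$. If $c=c's$ with $c'\in P$, then $cg=c't\in P$ and
\begin{equation}\label{eq:X}
X\al_c(a)X^{-1}=X\al_s(\al_{c'}(a))X^{-1}=\al_t(\al_{c'}(a))=\al_{cg}(a).
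\end{equation}
Choose $q\in P$ such that $q_j:=qg^j$ lies in $Ps$ for $0\leq j\leq n$. By \eqref{eq:X} and induction, $X^ju_q$ implements $\al_{q_j}$. Next choose $p\in P$ such that $p_k:=pqg^kq^{-1}$ lies in $P$ for $1\leq k\leq n$. Since $p_kq=pq_k$ we have $\al_q\al_{p_k}=\al_{q_k}\al_p$. It follows that
\[
w_k:=u_q^{-1}X^ku_qu_p
\]
implements $\al_{p_k}$. The purpose of these choices is that
\[
(X^ju_q)w_k=X^{j+k}u_qu_p\quad\text{and}\quad p_kq_j=pqg^{j+k}
\]
depend only on $j+k$. Define
\begin{align*}
V_k&=w_k\otimes\Br_{p_k},& V_k'&=w_k^{-1}\otimes\Br_{p_k}^*,\\
U_j&=X^ju_q\otimes\Br_{q_j},& Z_m&=(X^mu_qu_p)^{-1}\otimes\Br_{pqg^m}^*.
\end{align*}
All the first tensor factors lie in $\Gamma$, so these operators have norm at most $K$. We have $V_k'V_k=I$, and $Z_{j+k}U_j=V_k'$ because $\Br_{p_kq_j}=\Br_{q_j}\Br_{p_k}$. As $V_k$ and $U_j$ commute with $\cS$, we obtain condition (b) of Lemma \ref{L:config}, and the first half of (a) for $k=l$.

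Let $x,y$ be supported on $E$ and let $F\in\cS$. By \eqref{eq:supp} we have $\ell_i\geq\ell_i(p)+k\ell_i(g)$ on the support of $FV_kx$. On the support of $(V_l')^*y$ we have $\ell_i\leq\ell_i(p)+l\ell_i(g)+R$. By \eqref{eq:g} the two supports are separated by $\ell_1$ if $k>l$, and by $\ell_2$ if $k<l$. Moreover $\ell_1>R$ on the support of $FV_kx$, so that $FV_kx\perp y$. This proves (a). In each family of (c) the supports are separated by $\ell_1$, since $\ell_1(g)>R$. Thus Lemma \ref{L:config} applies.
\end{proof}

\begin{theorem}\label{T:com}
Let $\al$ be an action of $\bZ_+^d$ on $\A$ that satisfies one of the following:

\textup{(i)} some generator is implemented by an invertible row of size at least $2$ that is uniformly bounded by $K$;

\textup{(ii)} $d\geq2$ and the generators are implemented by invertible operators that generate a group bounded by $K$.

\noindent Then $\scp{\A}{\bZ_+^d}$ has property $\mathbb{A}_1(K^2)$, and its w*-closed subspaces have distance constant at most $1+2K^2$.
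\end{theorem}

\begin{proof}
In case (i) use Proposition \ref{P:orth}, with $s=t$ the given generator and $u_1,u_2$ two entries of its row. In case (ii) use Proposition \ref{P:ore} with the first two coordinates as gradings. Then apply Theorem \ref{T:Ber}.
\end{proof}

Taking $K=1$ in Theorems \ref{T:free} and \ref{T:com} gives the next corollary. The one after it is the case of the trivial action on $\B(\cH)$.

\begin{corollary}\label{C:main}
Let every generator of an action of $\bF_+^d$ or $\bZ_+^d$ be implemented by a Cuntz family. If $d\geq2$, or if $d=1$ and $n_1\geq2$, then the w*-semicrossed product has property $\mathbb{A}_1(1)$, and its w*-closed subspaces have distance constant at most $3$.
\end{corollary}

\begin{corollary}\label{C:tensor}
If $d\geq2$ then $\kappa(\cV\wten H^\infty(\bD^d))\leq3$ on $\cH\otimes H^2(\bD^d)$, for every w*-closed subspace $\cV\subseteq\B(\cH)$.
\end{corollary}

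Together the two propositions cover many other monoids. One example is the Heisenberg semigroup, which is graded by the two superdiagonal entries of its matrices.

\begin{theorem}\label{T:monoid}
Let $P$ be a cancellative monoid with linearly independent gradings $\ell_1,\ell_2$, and let every $\al_p$ be implemented by a Cuntz family. Then $\scp{\A}{P}$ has property $\mathbb{A}_1(1)$, and its w*-closed subspaces have distance constant at most $3$.
\end{theorem}

\begin{proof}
We show that $\cS$ has $1$-remote copies. Fix $c\in P$ with $\ell_1(c)>0$ and an isometric intertwiner $w$ for $c$. Suppose that the family for some $p$ has two members $w_1,w_2$. Then $ww_1$ and $ww_2$ are isometric intertwiners for $pc$ with orthogonal ranges, and Proposition \ref{P:orth} applies with $s=t=pc$. Otherwise every $\al_p$ is implemented by a unitary. If $Ps\cap Pt=\emptyset$ for some $s,t$, then $\Br_{cs}^*\Br_t=0$ and Proposition \ref{P:orth} applies to $cs$ and $t$. In the remaining case Proposition \ref{P:ore} applies.
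\end{proof}

In \cite[Theorem 5.11(ii)]{BK17} the implementing operators are assumed bounded only one at a time. That result can also be strengthened for $d\geq2$. Recall that reflexive algebras are wot-closed.

\begin{proposition}\label{P:sep}
Let $d\geq2$, and let the generators of an action of $\bZ_+^d$ be implemented by invertible operators $u_i$, with $\nor{u_1^m},\nor{u_2^m}\leq K$ for all $m\in\bZ$. If $\A$ is wot-closed then $\kappa(\scp{\A}{\bZ_+^d})\leq7K^4$.
\end{proposition}

\begin{proof}
Fix $T$ and put $\beta=\beta(T,\cS)$. Let $W_i=u_i\otimes\Br_i$ and $Y_i=(u_i^{-1})^*\otimes\Br_i$ for $i=1,2$, so that $W_i\in\cS'$ and $Y_i^*W_i=I$. Let $x,y$ be finitely supported, and let $m$ exceed the $i$-th coordinate on their supports. For $\zeta\in\bT$ put
\[
x_\zeta=\tfrac12x-\zeta W_i^mx,\qquad y_\zeta=\sum_{k\geq0}(\zeta/2)^kY_i^{mk}y.
\]
For $F\in\cS$ the series for $\sca{Fx_\zeta,y_\zeta}$ telescopes to $-\zeta\sca{W_i^mFx,y}=0$. By orthogonality of the summands, $\nor{x_\zeta}\nor{y_\zeta}\leq\sqrt{5/3}\,K^2\nor{x}\nor{y}$. Integrating $\sca{Tx_\zeta,y_\zeta}$ over $\bT$ therefore gives
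\begin{equation}\label{eq:move}
|\sca{Tx,y}-\sca{TW_i^mx,Y_i^my}|\leq3K^2\beta\nor{x}\nor{y}.
\end{equation}

Let $\mathcal{E}$ be the space of functionals that annihilate $\cS$ and are finite sums $\phi=\sum_{k=1}^n\sca{\,\cdot\,x_k,y_k}$ with finitely supported vectors. If $\nor{\phi}=1$, the singular value decomposition lets us assume that $\nor{x_k}=\nor{y_k}$ and $\sum_k\nor{x_k}^2=1$. Let $N$ exceed all coordinates on the supports, and put
\[
x_k'=W_2^{N(n+1-k)}W_1^{Nk}x_k,\qquad y_k'=Y_2^{N(n+1-k)}Y_1^{Nk}y_k.
\]
Two applications of \eqref{eq:move} give $|\phi(T)-\sum_k\sca{Tx_k',y_k'}|\leq6K^4\beta$. As in Proposition \ref{P:ore}, vectors with different indices have disjoint supports and $[x_k',y_l']=\delta_{kl}[x_k,y_k]$. So $[\sum_k\sigma_kx_k',\sum_k\sigma_ky_k']=0$ for all signs $\sigma_k$, and averaging gives $|\sum_k\sca{Tx_k',y_k'}|\leq K^4\beta$. Thus $|\phi(T)|\leq7K^4\beta$.

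By the Hahn--Banach theorem there is a $T_0$ with $\nor{T_0}\leq7K^4\beta$ such that $\mathcal{E}$ annihilates $T-T_0$. Then $T-T_0$ lies in the closure of $\cS$ for entrywise wot-convergence. The conditions \eqref{eq:entries} survive such limits, because $\A$ is wot-closed and each $\al_q$ is wot-continuous. Hence $T-T_0\in\cS$.
\end{proof}

\subsection{Optimality}

Let $P$ be $\bF_+^d$ or $\bZ_+^d$, and write $|q|$ for the word length. In both constructions below all generators act by the same endomorphism $\al$, so that $\al_q=\al^{|q|}$. We write $\mathsf{p}_k$ for the projection onto a basis vector $e_k$. On a direct sum of two spaces we put $\hat v=\left[\begin{smallmatrix}0&0\\v&0\end{smallmatrix}\right]$.

\begin{theorem}\label{T:sharp}
For every $K\geq1$ there are a unital w*-closed algebra $\A$ and an invertible $u$, with $u\A u^{-1}=\A$ and $\sup_{m\in\bZ}\nor{u^m}=K$, such that $\al=\ad_u$ satisfies $\kappa(\scp{\A}{P})=1+2K^2$ for all $d\geq2$.
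\end{theorem}

\begin{proof}
The upper bound is given by Theorems \ref{T:free} and \ref{T:com}. For the lower bound fix $n\geq5$. On two copies of $\bC^n\otimes\ell^2(\bZ)$ let
\[
\A_n=\Big\{\la I+\hat v:\la\in\bC,\ v=\sum_{k\in\bZ}b_k\otimes\mathsf{p}_k,\ b_k\in\fsl_n,\ \sup_k\nor{b_k}<\infty\Big\}.
\]
Let $w_c$ be the bilateral shift with $w_ce_0=ce_1$ and $w_ce_k=e_{k+1}$ for $k\neq0$. Put $u_n=(I\otimes w_K)\oplus(I\otimes w_{1/K})$, so that $\sup_m\nor{u_n^m}=K$. In the corner, $\ad_{u_n}$ sends $b\otimes\mathsf{p}_0$ to $K^{-2}b\otimes\mathsf{p}_1$, and $b\otimes\mathsf{p}_k$ to $b\otimes\mathsf{p}_{k+1}$ for $k\neq0$.

Let $\cS_n$ be the w*-semicrossed product. On $\ell^2(\bZ)\otimes\ell^2(P)$ consider the orthogonal projections $Q_0=\mathsf{p}_0\otimes\mathsf{p}_e$ and $Q=\sum_{q\neq e}\mathsf{p}_{|q|}\otimes\mathsf{p}_q$. Then $\cS_n$ contains $\hat v$ for $v=b\otimes(Q_0+K^{-2}Q)$ and $b\in\fsl_n$. Let
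\[
T=\hat t,\qquad t=I_n\otimes\big((1+2K^2)Q_0+Q\big).
\]
For every element of $\cS_n$, the compression of its corner by $I_n\otimes Q_0$ has trace zero. Hence $\dist(T,\cS_n)\geq1+2K^2$.

Let $x=(x_1,x_2)$ and $y=(y_1,y_2)$ be unit vectors with $[x,y]=0$. Define $n\times n$ matrices $\omega$ and $\psi$ by
\[
\tr(b\omega)=\sca{(b\otimes Q_0)x_1,y_2},\qquad\tr(b\psi)=\sca{(b\otimes Q)x_1,y_2}.
\]
Then $\omega$ has rank at most one, and $\nor{\omega}_1+\nor{\psi}_1\leq1$ by the Cauchy--Schwarz inequality. Since $[x,y]=0$ we have $K^2\omega+\psi=(c/n)I_n$ for some $c\in\bC$. There is a two-dimensional reducing subspace for $\omega$ on whose complement $\omega$ vanishes. Therefore
\[
\nor{\psi}_1\geq\Big(K^2\nor{\omega}_1-\frac{2|c|}{n}\Big)+\frac{(n-2)|c|}{n},
\]
and so $(1+K^2)\nor{\omega}_1+(1-4/n)|c|\leq1$. On the other hand
\[
\sca{Tx,y}=(1+2K^2)\tr\omega+\tr\psi=(1+K^2)\tr\omega+c.
\]
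Thus $\beta(T,\cS_n)\leq(1-4/n)^{-1}$ and $\kappa(\cS_n)\geq(1+2K^2)(1-4/n)$.

Let $\A$ be the $\ell^\infty$-direct sum of the $\A_n$ and let $u=\bigoplus_nu_n$. Then $\cS$ is the $\ell^\infty$-direct sum of the $\cS_n$. An operator supported on the $n$-th summand has the same distance and the same $\beta$ for $\cS$ as for $\cS_n$. Hence $\kappa(\cS)\geq\sup_n\kappa(\cS_n)\geq1+2K^2$.
\end{proof}

Some spatial hypothesis is needed even for reflexivity, and even when $\A$ is reflexive.

\begin{example}\label{E:nonspatial}
Let $\A=\{(\la I_2\oplus\mu I_2)+\hat b:\la,\mu\in\bC,\ b\in M_2\}$. It is the algebra of all operators that leave invariant the subspaces $0\oplus\cM$ and $\cM\oplus\bC^2$ for $\cM\subseteq\bC^2$, so it is reflexive. Let $\al$ fix $\la$ and $\mu$, and replace $b$ by $\tr(b)E_{12}$. This is an endomorphism with $\al^2(\hat b)=0$. Put
\[
T=\hat E_{12}\otimes\sum_{|q|=1}\mathsf{p}_q.
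\]
Given $x\in\cK$ with component $(\xi_1,\xi_2)$ at $e$, choose $b$ with $b\xi_1=0$ and $\tr b=1$. Then $\pi(\hat b)x=Tx$, so $T\in\Rf(\cS)$. However $T\notin\cS$, since $T_{e,e}=0$ while $T_{q,q}\neq0$ for $|q|=1$.
\end{example}

\section{Semicrossed products over $\bZ_+$}\label{S:one}

In this section $\al=\ad_u$ for a unitary $u$ with $u\A u^*\subseteq\A$, and $\cS=\scp{\A}{\bZ_+}$. We identify $\cK$ with $H^2(\cH)$, so that $L=L_1$ is multiplication by $z$. We also write $\al$ and $\pi$ for their extensions to $\B(\cH)$.

\subsection{Reflexivity}

\begin{theorem}\label{T:bicom}
We have $\Rf(\cS)\subseteq\cS''$. If $\A=\A''\cap\Rf(\A)$ then $\cS$ is reflexive.
\end{theorem}

\begin{proof}
Let $T\in\Rf(\cS)$ and $X\in\cS'$, and let $W=u\otimes\Br_1$, an isometry in $\cS'$. Fix $m\geq1$, $x\in\cK$ and $y\in\ker L^{*m}=\ker W^{*m}$. For small $\eps$ the operator $C_\eps=(I-\eps XW^{*m})^{-1}$ satisfies $C_\eps(W^m-\eps X)=W^m$. Hence
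\[
\sca{F(W^m-\eps X)x,C_\eps^*y}=\sca{W^mFx,y}=0\qquad(F\in\cS).
\]
The left side then also vanishes for $F=T$. Its coefficient of $\eps$ gives
\[
\sca{XW^{*m}TW^mx,y}=\sca{TXx,y}.
\]
Since $X$ commutes with $L$, we have $X^*y\in\ker L^{*m}$. Applying the last identity with $I$ and $X^*y$ in place of $X$ and $y$ shows that its left side equals $\sca{XTx,y}$. As $m$ is arbitrary, $TX=XT$.

In particular $T$ commutes with $W$ and with $\A'\otimes I$. So $T$ is lower triangular, $T_{m+n,n}=\al^n(T_{m,0})$, and $T_{m,0}\in\A''$. Applying $T$ to $\xi\otimes e_0$ shows that $T_{m,0}\xi\in\overline{\A\xi}$, so $T_{m,0}\in\Rf(\A)$ as well. The second assertion now follows from \eqref{eq:entries}.
\end{proof}

Suppose now that $\dim\cH<\infty$. A subspace $\cV\subseteq\B(\cH)$ is \emph{boundedly reflexive} (see \cite{Pan05}) if it contains every $t$ for which there is a constant $C$ with
\begin{equation}\label{eq:bref}
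t\xi\in\{a\xi:a\in\cV,\ \nor{a}\leq C\}\quad\text{for all }\xi\in\cH.
\end{equation}
Let $a_1,\dots,a_r$ span $\cV$. By the Hahn--Banach theorem, \eqref{eq:bref} holds for some $C$ if and only if, for some $C'$,
\begin{equation}\label{eq:growth}
|\eta(t\xi)|\leq C'\max_i|\eta(a_i\xi)|\quad\text{for all }(\xi,\eta)\in\cH\times\cH^*.
\end{equation}
We use the valuative criterion for integral closure \cite[Th\'eor\`eme 2.1]{LT08}. It states that holomorphic germs $f,f_1,\dots,f_r$ at $0\in\bC^n$ satisfy $|f|\leq C'\max_i|f_i|$ near $0$ for some $C'$ if and only if $\operatorname{ord}(f\circ\gamma)\geq\min_i\operatorname{ord}(f_i\circ\gamma)$ for every holomorphic germ $\gamma\colon(\bC,0)\to(\bC^n,0)$.

\begin{theorem}\label{T:fd}
If $\dim\cH<\infty$ then the following are equivalent:
\begin{enumerate}
\item[(i)] $\cS$ is hyper-reflexive;
\item[(ii)] $\cS$ is reflexive;
\item[(iii)] $\A_\la=\{a\in\A:\al(a)=\la a\}$ is boundedly reflexive for every $\la\in\bT$.
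\end{enumerate}
\end{theorem}

\begin{proof}
Let $\B(\cH)=\bigoplus_{\la\in\Lambda}\B_\la$ be the eigenspace decomposition of $\ad_u$. Then $\A=\bigoplus_\la\A_\la$. Put $(R_\la x)(z)=x(\la z)$, so that $\pi(t)=tR_\la$ for $t\in\B_\la$. The eigenspace decomposition of $\ad_{u\otimes I}$ shows that
\[
\cS=\bigoplus_{\la\in\Lambda}H^\infty(\A_\la)R_\la\ \subseteq\ \widetilde\cS:=\scp{\B(\cH)}{\bZ_+}=\bigoplus_{\la\in\Lambda}H^\infty(\B_\la)R_\la.
\]
Clearly (i) implies (ii).

\smallskip
\noindent$\bullet$ \textbf{(ii) implies (iii).} Let $t$ satisfy \eqref{eq:bref} for $\cV=\A_\la$, and let $a_1,\dots,a_r$ span $\A_\la$. Then $t$ maps each $\ker(u-\mu)$ into $\ker(u-\la\mu)$, so $t\in\B_\la$. Fix $x\in H^2(\cH)$ and put $f=R_\la x$. The closed $L$-invariant subspace generated by the $a_if$ lies in $\overline{\cS x}$. If it is zero then $tf=0$. Otherwise, by the Beurling--Lax theorem, it equals $\Theta H^2(\bC^m)$ for an inner function $\Theta$. Write $a_if=\Theta g_i$.

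By \eqref{eq:bref} there are bounded scalar functions $c_i$ on $\bD$ such that $tf(z)=\sum_ic_i(z)a_if(z)$. Thus $g=\sum_ic_ig_i$ solves $\Theta g=tf$ pointwise. Some $m\times m$ minor of $\Theta$ is not identically zero, so Cramer's rule shows that $g$ is holomorphic off a discrete set. Since $\nor{g(z)}$ is at most a constant times $\sum_i\nor{g_i(z)}$, it extends to an element of $H^2(\bC^m)$. Hence $\pi(t)x=tf\in\overline{\cS x}$. By (ii) we get $\pi(t)\in\cS$, and so $t\in\A_\la$.

\smallskip
\noindent$\bullet$ \textbf{(iii) implies (i).} Conjugation by $\bigoplus_nu^n$ identifies $\widetilde\cS$ with $\B(\cH)\otimes H^\infty$. This algebra is hyper-reflexive, as one sees by applying the hyper-reflexivity of $H^\infty$ \cite{Dav87} to each of the finitely many matrix entries. Since $\beta(T,\widetilde\cS)\leq\beta(T,\cS)$, it suffices to prove a distance estimate for $T\in\widetilde\cS$. The seminorm $\beta(\cdot,\cS)$ is invariant under $\ad_{u\otimes I}$, and the eigenprojections are polynomials in this map. So we may assume that $T=FR_\la$ with $F\in H^\infty(\B_\la)$.

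We claim that for each $t\in\B_\la\setminus\A_\la$ there are a linear functional $\phi$ on $\B_\la$ and a constant $C$ such that $\phi(\A_\la)=0$, $\phi(t)\neq0$ and
\begin{equation}\label{eq:phi}
\nor{\phi\circ F}_\infty\leq C\beta(FR_\la,\cS)\qquad(F\in H^\infty(\B_\la)).
\end{equation}
This suffices. Indeed, finitely many such $\phi$ have common kernel $\A_\la$. They therefore dominate the difference between $F$ and its image under a fixed linear projection onto $\A_\la$.

By (iii) the inequality \eqref{eq:growth} fails for every $C'$, and by homogeneity it fails in every neighbourhood of the origin. Apply the valuative criterion, translate the parameter, and truncate the Taylor series. We obtain $m\geq1$ and polynomial maps $\xi\colon\bC\to\cH$ and $\eta\colon\bC\to\cH^*$ such that the closed $L$-invariant subspace
\[
\cM=\{h\in H^2(\cH):\eta(z)(h(z))\text{ vanishes to order at least $m$ at }1/2\}
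\]
contains $\A_\la\xi$ but not $t\xi$. Choose $Y\perp\cM$ with $\sca{t\xi,Y}\neq0$, and put $\phi(b)=\sca{b\xi,Y}$.

Let $n\to\infty$ along a sequence for which $\mu^n\to\mu$ for all $\mu\in\Lambda$; one exists by compactness of $\bT^\Lambda$. For large $n$ the points $\mu^n/2$ are distinct. Hermite interpolation gives $\cH$-valued polynomials $X_n$, of degree less than $m|\Lambda|$, such that
\[
X_n(\la^nz)-\xi(z)\quad\text{and}\quad X_n(\mu^nz)\quad(\mu\in\Lambda,\ \mu\neq\la)
\]
vanish to order at least $m$ at $1/2$. They converge to a polynomial $X$ with the same property for $n=1$. In particular $\phi(b)=\sca{bR_\la X,Y}$.

For scalar polynomials $f,g$ and $n>\deg g$ put
\[
x_n(z)=f(\bar\la z)X_n(z^n),\qquad y_n(z)=g(z)Y(z^n).
\]
If $a\in\A_\mu$ then $L^j\pi(a)x_n$ is a scalar polynomial times $h(z^n)$, where $h=aR_{\mu^n}X_n\in\cM$. Such a function is orthogonal to $y_n$, since $\deg g<n$ and $L\cM\subseteq\cM\perp Y$. Thus $[x_n,y_n]=0$.

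Recall that $\int_\bT h_1(z)h_2(z^n)\,dz\to\int_\bT h_1\int_\bT h_2$ for $h_1\in L^\infty$ and $h_2\in L^1$. It follows that $\nor{x_n}\to\nor{f}_2\nor{X}_2$ and $\nor{y_n}\to\nor{g}_2\nor{Y}_2$, and that
\[
\sca{FR_\la x_n,y_n}=\int_\bT f\bar g\,\sca{F(z)X_n(\la^nz^n),Y(z^n)}dz\longrightarrow\int_\bT f\bar g\,(\phi\circ F)\,dz.
\]
So multiplication by $\phi\circ F$ on $H^2$ has norm at most $\nor{X}_2\nor{Y}_2\,\beta(FR_\la,\cS)$. This is \eqref{eq:phi}.
\end{proof}

\begin{example}
Let $\A=\{\la I+\hat b:\la\in\bC,\ b\in\fsl_2\}\subseteq M_4$. Every vector in $\bC^2$ is fixed by a reflection, which has trace zero and norm one. So $\hat I_2$ satisfies \eqref{eq:bref} without belonging to $\A$. By Theorem \ref{T:fd} the algebra $\A\wten H^\infty(\bD)$ is not reflexive, whereas $\A\wten H^\infty(\bD^2)$ is hyper-reflexive by Corollary \ref{C:tensor}. Thus the exception in Theorem \ref{T:A} cannot be removed.
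\end{example}

\subsection{Failure of hyper-reflexivity}

We need to approximate the identity on a few vectors by analytic functions of trace zero. The proof uses a matrix version of Havin's peak functions \cite{Hav73}, glued along the level sets of a weight in the manner of Bourgain \cite{Bou84}.

\begin{lemma}\label{L:Havin}
For all $r\geq1$ and $\delta>0$ there is an $N$ with the following property. For any $f_1,\dots,f_r\in L^2(\bT,\bC^N)$ there is a $b\in H^\infty(\fsl_N)$ such that
\[
\nor{b}_\infty\leq2\quad\text{and}\quad\sum_i\nor{f_i-bf_i}_2^2\leq\delta^2\sum_i\nor{f_i}_2^2.
\]
\end{lemma}

\begin{proof}
Put $w(z)=\sum_i\nor{f_i(z)}^2$. We may assume that $d\nu=w\,dz$ is a probability measure. Let $Q(z)$ be the projection onto the span of the $f_i(z)$. It suffices to make the function $z\mapsto\nor{(I-b(z))Q(z)}$ have norm at most $\delta$ in $L^2(\nu)$.

Fix an integer $m\geq2$ and let $M=m^4$. For some integer $i$ the union over $n\in\bZ$ of the sets $\{M^{i+nm}\leq w<M^{i+nm+1}\}$ has $\nu$-measure at most $1/m$. From the intervening sets $\{M^{i+nm+1}\leq w<M^{i+(n+1)m}\}$ keep finitely many, of total $\nu$-measure at least $1-2/m$. List them in increasing order as $E_1,\dots,E_J$, with upper endpoints $a_1,\dots,a_J$. Then
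\begin{equation}\label{eq:levels}
M^{-m}a_j\leq w\leq a_j\ \text{ on }E_j,\qquad w\geq M^{k-j}a_j\ \text{ on }E_k\text{ for }k>j.
\end{equation}

Let $g_j\in H^2$ and $h_j\in H^2(M_N)$ be selfadjoint at the origin, with $\re g_j=m1_{E_j}$ and $\re h_j=m^21_{E_j}Q$ on $\bT$. Their real parts are nonnegative in $\bD$. Writing $|E_j|$ for Lebesgue measure and $\nor{\cdot}_{\mathrm{HS}}$ for the Hilbert--Schmidt norm, we have
\[
\nor{g_j}_2^2\leq2m^2|E_j|,\qquad\int_\bT\nor{h_j}_{\mathrm{HS}}^2\,dz\leq2m^4r|E_j|.
\]
Define bounded analytic functions $c_j=(1+g_j)^{-1}$ and $b_j=h_j(I+h_j)^{-1}$. Positivity of the real parts gives
\[
|c_j|^2+|1-c_j|^2\leq1,\quad|1-c_j|\leq|g_j|,\quad\nor{b_j}\leq1,\quad\nor{b_j}_{\mathrm{HS}}\leq\nor{h_j}_{\mathrm{HS}}.
\]
On $E_j$ we have $|c_j|\leq1/m$, and also $\nor{(I-b_j)Q}\leq1/m$. To see the latter, let $\xi=Q\xi$ and $\eta=(I-b_j)\xi=(I+h_j)^{-1}\xi$. Then
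\[
\nor{\eta}^2+m^2\nor{Q\eta}^2=\re\sca{\xi,Q\eta}\leq\frac{\nor{\xi}^2}{4m^2}+m^2\nor{Q\eta}^2.
\]

Set $B_0=0$ and $B_j=(1-c_j)^2b_j+c_j^2B_{j-1}$. These are analytic contractions, and pointwise
\[
\nor{B_j-b_j}\leq3|c_j|,\qquad\nor{B_j-B_{j-1}}\leq3|1-c_j|.
\]
Let $G=\sum_j1_{E_j}\sum_{k>j}|g_k|$. Then $\nor{B_J-b_j}\leq3/m+3G$ on $E_j$. By \eqref{eq:levels},
\[
\nor{1_{E_j}G}_{L^2(\nu)}\leq\sqrt2\,m\sum_{k>j}(a_j|E_k|)^{1/2}\leq\sqrt2\,m\sum_{k>j}M^{-(k-j)/2}\nu(E_k)^{1/2}.
\]
Young's inequality for sequences now gives $\nor{G}_{L^2(\nu)}\leq\sqrt2\,m/(m^2-1)\leq2/m$.

Let $\tau=N^{-1}\tr$ and $b=B_J-\tau(B_J)I$. Then $b\in H^\infty(\fsl_N)$ and $\nor{b}_\infty\leq2$. We have $\nor{(I-b)Q}\leq3$ everywhere, while on $E_j$
\[
\nor{(I-b)Q}\leq\frac1m+2\nor{B_J-b_j}+|\tau(b_j)|\leq\frac7m+6G+|\tau(b_j)|.
\]
Since $|\tau(b_j)|^2\leq\nor{h_j}_{\mathrm{HS}}^2/N$, it follows from \eqref{eq:levels} that $\sum_j\int_{E_j}|\tau(b_j)|^2d\nu\leq2m^4M^mr/N$. Altogether the $L^2(\nu)$-norm of $\nor{(I-b)Q}$ is at most
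\[
3\sqrt{2/m}+19/m+(2m^4M^mr/N)^{1/2}.
\]
Choose first $m$ and then $N$ so that this is at most $\delta$.
\end{proof}

\begin{theorem}\label{T:counter}
There are a unital w*-closed algebra $\A$ on a separable Hilbert space and a unitary $u$ with $u\A u^*=\A$, such that all w*-closed subspaces of $\A$ have distance constant at most $3$, while $\scp{\A}{\bZ_+}$ is not hyper-reflexive.
\end{theorem}

\begin{proof}
Fix $k\geq1$, and take $N$ from Lemma \ref{L:Havin} for $r=k$ and $\delta=k^{-1/2}$. Let $\cV\subseteq\B(\bC^N,\bC^{kN})$ consist of the columns $v=(b_1,\dots,b_k)^t$ with entries in $\fsl_N$. Let $(\xi_n,\eta_n)$ be a dense sequence of pairs of unit vectors in $\bC^N\times\bC^{kN}$, in which every term is repeated infinitely often. Define
\[
\rho(v)=v\oplus\diag(\sca{v\xi_n,\eta_n})_n\colon\ \bC^N\oplus\ell^2\to\bC^{kN}\oplus\ell^2,
\]
and let $\mathcal{C}_k=\{\la I+\widehat{\rho(v)}:\la\in\bC,\ v\in\cV\}$. Let $\A_k$ be the direct sum of $k$ copies of $\mathcal{C}_k$, indexed by $i\in\bZ/k\bZ$. The cyclic shift $\al(a)_i=a_{i+1}$ is implemented by a permutation unitary $u_k$. Let $\A$ be the $\ell^\infty$-direct sum of the $\A_k$, and let $u=\bigoplus_ku_k$.

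\smallskip
\noindent$\bullet$ \textbf{The algebra $\A$.} By the singular value decomposition, $\nor{\la I+\hat v}$ is a continuous function of $|\la|$ and $\nor{v}$ alone, and it increases with $\nor{v}$. As $\sup_n|\sca{v\xi_n,\eta_n}|=\nor{v}$, the restriction of $\A$ to the sum of all the $\ell^2$-summands is isometric. This restriction has the form $\sigma^{(\infty)}$ for a w*-continuous isometry $\sigma$, which is then a w*-homeomorphism onto a w*-closed algebra. So every $\psi\in\A_*$ equals $[x',y']$ for vectors in the space of $\sigma^{(\infty)}$, with $\nor{x'}\nor{y'}$ arbitrarily close to $\nor{\psi}$. Shifting $x'$ and $y'$ to later and later copies of $\sigma$ preserves $[x',y']$, and makes $[x',w]$ and $[w,y']$ tend to zero in norm for each $w$. After rescaling we see that $\A$ has $1$-remote copies, and Theorem \ref{T:Ber} applies.

\smallskip
\noindent$\bullet$ \textbf{The semicrossed product.} As in Theorem \ref{T:sharp}, it suffices to show that $\cS_k=\scp{\A_k}{\bZ_+}$ satisfies $\kappa(\cS_k)\geq\sqrt k/2$. Let $\Pi_i$ be the projection of $H^2$ onto the closed span of the $z^n$ with $n\equiv-i\pmod k$. For $a\in\mathcal{C}_k$ we have $\pi(a,0,\dots,0)=\bigoplus_ia\otimes\Pi_i$. For $b\in H^\infty(M_N)$ put
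\[
v_b(z)=\big(zb(z^k),z^2b(z^k),\dots,z^kb(z^k)\big)^t.
\]
We identify analytic functions with their multiplication operators. If $b\in H^\infty(\fsl_N)$ then $v_b\in H^\infty(\cV)$, and so
\[
F_b=\bigoplus_i\widehat{\rho(v_b)}\,\Pi_i\in\cS_k.\qquad\text{Let}\qquad T=\bigoplus_i\widehat{(v_I\oplus0)}\,\Pi_i.
\]

Regard the standard basis $\epsilon_1,\dots,\epsilon_N$ of $\bC^N$ as constant functions in the summand $i=0$, and put $\phi(F)=N^{-1}\sum_l\sca{F\epsilon_l,T\epsilon_l}$. Then $\nor{\phi}\leq\sqrt k$ and $\phi(T)=k$. On a generator $L^n\pi(a)$, the value of $\phi$ is either zero or the normalized trace of the $n$-th entry of a column in $\cV$. Hence $\phi$ annihilates $\cS_k$, and $\dist(T,\cS_k)\geq\sqrt k$.

Now let $x$ be a unit vector. In the $i$-th summand, let $x_i\in H^2(\bC^N)$ and $x_i'\in H^2(\ell^2)$ be its components in the domain of the corner. Write $\Pi_ix_i=z^{n_i}f_i(z^k)$ with $0\leq n_i<k$, and choose $b$ for these $k$ functions $f_i$ by Lemma \ref{L:Havin}. The part of $(T-F_b)x$ in the spaces $H^2(\bC^{kN})$ has squared norm
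\[
k\sum_i\nor{f_i-bf_i}_2^2\leq\sum_i\nor{x_i}^2.
\]
The remaining part arises by multiplying the coordinates of $\Pi_ix_i'$ by functions of the form
\[
\sca{v_b(z)\xi,\eta}=\sum_{j=1}^kz^j\big\langle b(z^k)\xi,\eta^{(j)}\big\rangle,\qquad\nor{\xi}^2=\sum_j\|\eta^{(j)}\|^2=1.
\]
On the range of $\Pi_i$ the $k$ terms have orthogonal ranges, and $\sum_j|\langle b\xi,\eta^{(j)}\rangle|^2\leq4$ pointwise. So this part has squared norm at most $4\sum_i\nor{x_i'}^2$. Thus $\nor{(T-F_b)x}\leq2$. We conclude that $\beta(T,\cS_k)\leq2$, and the proof is complete.
\end{proof}

\end{document}
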